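\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}

\title[An elementary proof of the relative complex-point formula]
{An elementary proof of the complex-point formula\\
for minimal surfaces with Lagrangian free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58E12; Secondary 53D12}

\begin{document}

\begin{abstract}
We give a short proof of J.~Chen's formula for the Maslov index of a
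branched minimal surface with Lagrangian free boundary in an almost
K\"ahler four-manifold, and of the resulting holomorphicity criterion.
The formula is the argument principle for the complex determinant of
the differential. The only analytic tools are Taylor's formula and
integration by parts, and interior points, boundary points and branch
points are treated together. We also recover Chen's rigidity theorems
in K\"ahler--Einstein and hyperk\"ahler four-manifolds, the latter
under a weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

On a closed minimal surface in a K\"ahler surface that is neither
holomorphic nor antiholomorphic, the first Chern number of the ambient
tangent bundle is the number of anticomplex points minus the number of
complex points. This is due to Webster~\cite{Webster,WebsterChern},
and to Chen--Tian~\cite{ChenTian} in the almost K\"ahler case.
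J.~Chen~\cite{Chen} recently found the analogue for surfaces with free
boundary.

Let $(M^4,g,J,\omega)$ be almost K\"ahler, let $L\subset M$ be a smooth
embedded Lagrangian surface, and let $\Sigma$ be a compact connected
Riemann surface with nonempty boundary. By a \emph{free-boundary
branched minimal immersion}
$$
u:(\Sigma,\partial\Sigma)\longrightarrow(M,L)
$$
we mean a nonconstant weakly conformal harmonic map, smooth up to the
boundary, whose normal derivative along $\partial\Sigma$ is
perpendicular to $L$. Denote its Maslov index by $\mu_L(u)$, its
K\"ahler angle by $\alpha$, and its symplectic area by $\omega(u)$.
The numbers of complex and anticomplex points, with multiplicity, are
$P(u)$ and $Q(u)$. Tangencies at branch points are included, and
boundary points have weight one half; see
Section~\ref{subsec:counts}.

Our purpose is to give an elementary proof of the main theorem
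of~\cite{Chen}.

\begin{maintheorem}[Chen]\label{thm:A}
Every free-boundary branched minimal immersion
$u:(\Sigma,\partial\Sigma)\to(M,L)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Unless $u$ is $J$-holomorphic or $J$-antiholomorphic, the counts
$P(u)$ and $Q(u)$ are finite and
$$
\mu_L(u)=2\bigl(Q(u)-P(u)\bigr).
$$
\item Suppose that $u$ is not $J$-antiholomorphic and
$\mu_L(u)>2Q(u)$; for instance, that $\mu_L(u)>0$ and there are no
anticomplex points. Then $u$ is $J$-holomorphic and has least area in
its relative homotopy class.
\end{enumerate}
\end{maintheorem}

In~\cite{Chen} the surface $L$ is oriented; this is not needed below.

The proof has three steps. Put $a=u_x-Ju_y$ and $b=u_x+Ju_y$, and regard
them as $\C^2$-valued by trivializing $u^*TM$. First, $d\omega=0$ gives
$|a_{\bar z}|\le C|a|$ and $|b_z|\le C|b|$. Second, these inequalities
force the leading Taylor terms of $a$ and $b$ to be $a_0z^m$ and
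$b_0\bar z^n$. Third, $a$ and $b$ lie in $TL$ along the boundary, so the
squared phase of $\det(a,b)$ extends the Maslov phase from
$\partial\Sigma$ to the complement of finitely many points of $\Sigma$.
Counting its winding around these points gives the formula.

The proof in~\cite{Chen}, which is the only earlier one known to us,
runs parallel to the argument for closed surfaces in~\cite{ChenTian}
and Ream~\cite[Section~3.2]{Ream}. It reduces the equations for the two
components of $du$ to scalar form and factors their zeros. This uses
the Koszul--Malgrange theorem and the similarity principle in the
interior, and reflection, the matrix similarity principle and $W^{1,p}$
regularity at the boundary. Two line bundles are then extended across
the zeros, and their Maslov indices are computed by doubling. The
Euler characteristic enters both indices and cancels. None of these
steps is needed here, and we prove the one unique continuation
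statement that we use.

The ingredients of our argument have a long history. The components
$a,b$, their orthogonality and their boundary condition are used
in~\cite{Chen}, and the first two already in~\cite{ES,Ream}. Detecting
complex points by a determinant is standard in the topology of real
surfaces in complex surfaces; see Lai~\cite{Lai},
Webster~\cite{Webster} and Forstneri\v c~\cite{Forstneric}. The
identity behind Lemma~\ref{lem:inequality} expresses the observation of
Lichnerowicz~\cite{Lichnerowicz} that harmonic maps are critical for
the partial energies; see also~\cite{Boling}. Lemma~\ref{lem:Taylor} is
a form of the classical results of Carleman~\cite{Carleman} and
Hartman--Wintner~\cite{HW}, and the weight $z^{-k}$ in its proof is
Carleman's device; see~\cite{PanZhang} for sharper interior results.
Our contribution is to combine these into a direct proof that works up
to the boundary.

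For completeness we also derive the two rigidity theorems
of~\cite{Chen}. The first follows from Theorem~\ref{thm:A} as it does
there. Its part~(ii) is due to Cieliebak--Goldstein~\cite{CG}.

\begin{maintheorem}[Chen]\label{thm:B}
Assume that $M$ is K\"ahler with $\Ric=\kappa g$, $\kappa>0$, and that
$L$ is oriented and minimal.
\begin{enumerate}[label=(\roman*)]
\item A free-boundary branched minimal immersion with $\cos\alpha\ge0$
(respectively $\cos\alpha\le0$) is either Lagrangian, or else
$J$-holomorphic (respectively $J$-antiholomorphic) and of least area in
its relative homotopy class. The second alternative holds, for one of
the two signs, whenever there are no Lagrangian points.
\item $\pi\mu_L=\kappa\,\omega$ on $H_2(M,L;\Z)$.
\end{enumerate}
\end{maintheorem}

In the hyperk\"ahler case, the ratio of the two components replaces the
K\"ahler-angle equation, Neumann condition and cutoff argument
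of~\cite{Chen}, and gives a stronger statement.

\begin{maintheorem}\label{thm:C}
Assume that $M$ is hyperk\"ahler and $L$ is minimal. If a free-boundary
branched minimal immersion has no anticomplex points, or has no complex
points, then it is holomorphic for some member of the hyperk\"ahler
sphere of complex structures.
\end{maintheorem}

Chen assumes that there are no Lagrangian points. In that case the
continuous function $\cos\alpha$ has a fixed sign, so
Theorem~\ref{thm:C} applies. For closed surfaces, compare
Wolfson~\cite{Wolfson}.

Section~\ref{sec:local} contains the definitions and the local analysis.
Theorem~\ref{thm:A} is proved in Section~\ref{subsec:formula}, and
Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{subsec:rigidity}.
Section~\ref{sec:examples} gives two examples.

\section{Maslov index, differential components, and tangency counts}
\label{sec:local}

Throughout, $u$ is a free-boundary branched minimal immersion,
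$\omega=g(J\cdot,\cdot)$, and $\nabla$ is the Levi--Civita connection.
Holomorphic coordinates $z=x+iy$ are centered at the point under
consideration. At a boundary point they are chosen so that $\Sigma$ is
$\{y\ge0\}$. We write $U_r$ for the disk $\{|z|<r\}$ in the interior
case, and for the half-disk $\{|z|<r,\ y\ge0\}$ in the boundary case.

\subsection{The Maslov phase}
Since $\Sigma$ has boundary, we may fix a unitary trivialization
$u^*TM\cong\Sigma\times\C^2$, in which $J$ is multiplication by $i$.
Along $\partial\Sigma$, any real basis $X,Y$ of $T_uL$ is a complex
basis of $\C^2$, and
\begin{equation}\label{eq:phase}
\theta_L=\frac{\det(X,Y)^2}{|\det(X,Y)|^2}
\end{equation}
does not depend on its choice. The Maslov index $\mu_L(u)$ is the total
degree of the smooth map $\theta_L:\partial\Sigma\to S^1$; see
\cite[Appendix~C]{MS}.

\subsection{The two components of the differential}
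In a holomorphic coordinate set
$$
a=u_x-Ju_y,\qquad b=u_x+Ju_y .
$$
Then $du=\frac12(a\,dz+b\,d\bar z)$, so a change of coordinate
$z=z(\zeta)$ multiplies $a$ by $z'$ and $b$ by $\overline{z'}$. The map
$u$ is $J$-holomorphic when $b\equiv0$, and $J$-antiholomorphic when
$a\equiv0$. Replacing $J$ by $-J$ preserves our hypotheses and exchanges
$a$ and $b$.

By conformality,
\begin{equation}\label{eq:orthogonal}
g(a,b)=|u_x|^2-|u_y|^2=0,\qquad g(Ja,b)=2g(u_x,u_y)=0 .
\end{equation}
On the boundary $u_x\in TL$ and $u_y\in(TL)^\perp=JTL$, whence
\begin{equation}\label{eq:boundary}
a,b\in TL\quad\text{along }\partial\Sigma .
\end{equation}

\begin{lemma}\label{lem:inequality}
In any smooth local complex frame of $u^*TM$, the coefficient vectors
of $a$ and $b$ locally satisfy $|a_{\bar z}|\le C|a|$ and
$|b_z|\le C|b|$.
\end{lemma}

\begin{proof}
From $\nabla_xu_x+\nabla_yu_y=0$ and $\nabla_xu_y=\nabla_yu_x$ we get
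$$
\nabla_xa+\nabla_y(Ja)=(\nabla_{u_y}J)u_x-(\nabla_{u_x}J)u_y .
$$
The inner product of the right side with a vector $Z$ is
$-(\nabla_{u_y}\omega)(Z,u_x)-(\nabla_{u_x}\omega)(u_y,Z)$, and this
equals $(\nabla_Z\omega)(u_x,u_y)$ because $d\omega=0$.
Differentiating $|JX|^2=|X|^2$ shows that $(\nabla_Z\omega)(X,JX)=0$
for all $X$. We may therefore replace $u_y$ by $u_y+Ju_x=Ja$:
\begin{equation}\label{eq:CR}
g\bigl(\nabla_xa+\nabla_y(Ja),Z\bigr)=(\nabla_Z\omega)(u_x,Ja).
\end{equation}
Thus $\nabla_xa+\nabla_y(Ja)=O(|a|)$. In a complex frame this
expression is $a_x+ia_y+O(|a|)$, which proves the first inequality.
The second follows on replacing $J$ by $-J$.
\end{proof}

\subsection{Leading terms at interior and boundary points}

\begin{lemma}\label{lem:Taylor}
Let $f:U_{r_0}\to\C^2$ be smooth with $|f_{\bar z}|\le C|f|$. In the
half-disk case, assume that $f$ is $\R^2$-valued on $\{y=0\}$. Then
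either $f$ vanishes near $0$, or $f=cz^m+O(|z|^{m+1})$ for some integer
$m\ge0$ and some $c\in\C^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose that the Taylor series of $f$ at $0$ is nonzero, and let $T$ be
its first nonzero homogeneous term, of degree $m$. Then
$T_{\bar z}=f_{\bar z}+O(|z|^m)=O(|z|^m)$. As $T_{\bar z}$ is
homogeneous of degree $m-1$, it vanishes. Hence $T=cz^m$.

Suppose now that the Taylor series is zero. Consider first any smooth
$v=\xi+i\eta:U_r\to\C^2$ that vanishes near $\{|z|=r\}$ and, in the
half-disk case, has $\eta=0$ on $\{y=0\}$. We have
$$
4|v_{\bar z}|^2\,dx\wedge dy
=\bigl(|v_x|^2+|v_y|^2\bigr)\,dx\wedge dy+2\,d(\eta\cdot d\xi),
$$
and the last term integrates to zero. So $\|v_x\|\le2\|v_{\bar z}\|$ in
$L^2(U_r)$. Also
$\|v\|^2=-\int x\,\partial_x|v|^2\le2r\|v\|\,\|v_x\|$. Together these
give
\begin{equation}\label{eq:Poincare}
\|v\|\le4r\|v_{\bar z}\| .
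\end{equation}

Fix $r<r_0$ with $8rC\le1$, and a real cutoff function $\chi$ that
equals $1$ on $U_{r/2}$ and vanishes near $\{|z|=r\}$. For every
$k\ge1$ the function $v=z^{-k}\chi f$ is smooth, because $f$ vanishes
to infinite order at $0$. In the half-disk case it is real on
$\{y=0\}$. Moreover $|v_{\bar z}|\le C|v|+(2/r)^k|\chi_{\bar z}f|$, so
\eqref{eq:Poincare} yields $\|v\|\le8r(2/r)^k\|\chi_{\bar z}f\|$.
Therefore
$$
\|f\|_{L^2(U_{r/4})}\le(r/4)^k\|v\|\le 2^{-k}\,8r\,\|\chi_{\bar z}f\| .
$$
Letting $k\to\infty$ shows that $f=0$ on $U_{r/4}$.
\end{proof}

\begin{proposition}\label{prop:leading}
If $a\not\equiv0$, then $a$ has finitely many zeros, and at every
$p\in\Sigma$
\begin{equation}\label{eq:a}
a=a_0z^{m_p}+O(|z|^{m_p+1}),\qquad a_0\ne0 .
\end{equation}
If $b\not\equiv0$, then $b$ has finitely many zeros, and at every
$p\in\Sigma$
\begin{equation}\label{eq:b}
b=b_0\bar z^{n_p}+O(|z|^{n_p+1}),\qquad b_0\ne0 .
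\end{equation}
\end{proposition}

\begin{proof}
Near $p$ choose a smooth complex frame which, if $p\in\partial\Sigma$,
restricts to a real frame of $TL$ along the boundary. By
Lemma~\ref{lem:inequality} and \eqref{eq:boundary},
Lemma~\ref{lem:Taylor} applies to the coefficient vector of $a$.
Consequently the closed set where $a$ vanishes to infinite order is
also open, and so it is empty. This gives \eqref{eq:a}, whose form is
unaffected by a smooth change of frame. The zeros of $a$ are thus
isolated in the compact surface $\Sigma$. For $b$, argue with the
complex conjugate of its coefficient vector.
\end{proof}

\subsection{Tangency counts}\label{subsec:counts}
Set $m_p=\infty$ if $a\equiv0$ and $n_p=\infty$ if $b\equiv0$. The order
of vanishing of $du$ at $p$ is $R_p=\min\{m_p,n_p\}<\infty$. Away from
the branch points, the K\"ahler angle is given by
$$
\cos\alpha=\frac{\omega(u_x,u_y)}{|u_x|^2}
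=\frac{|a|^2-|b|^2}{|a|^2+|b|^2}.
$$
By Proposition~\ref{prop:leading} this function extends continuously to
$\Sigma$. A point is \emph{complex}, \emph{Lagrangian} or
\emph{anticomplex} when $\cos\alpha$ is $1$, $0$ or $-1$ there. So $p$
is complex exactly when $n_p>m_p$, and anticomplex exactly when
$m_p>n_p$. With $\epsilon_p=1$ in the interior and
$\epsilon_p=\frac12$ on the boundary, define
\begin{equation}\label{eq:PQ}
P(u)=\sum_{p\in\Sigma}\epsilon_p(n_p-R_p),\qquad
Q(u)=\sum_{p\in\Sigma}\epsilon_p(m_p-R_p).
\end{equation}

These are the counts of~\cite{Chen}. Indeed, they are defined there by
the same formulas from the orders of two sections $\Phi$ and $\Psi$
with $|\Phi|=|a|/\sqrt2$ and $|\Psi|=|b|/\sqrt2$. The order of a zero
in that paper, including the reflected order at the boundary, is the
exponent $\nu$ for which the norm is comparable to $|z|^\nu$.

\section{The complex-point formula and its consequences}

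\subsection{The argument principle}\label{subsec:formula}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) By Proposition~\ref{prop:leading}, the set $S$ of points where $a$
or $b$ vanishes is finite, and so are the sums \eqref{eq:PQ}. By
\eqref{eq:orthogonal}, $a$ and $b$ are Hermitian orthogonal in $\C^2$.
Hence $|\det(a,b)|=|a|\,|b|$. A change of coordinate multiplies
$\det(a,b)$ by $|z'|^2$, so
$$
\Theta=\frac{\det(a,b)^2}{|\det(a,b)|^2}:\Sigma\setminus S\longrightarrow S^1
$$
is a globally defined smooth map. On $\partial\Sigma\setminus S$ the
vectors $a,b$ form a real basis of $TL$ by \eqref{eq:boundary}, and
therefore $\Theta=\theta_L$ there.

Let $p\in S$. By \eqref{eq:a} and \eqref{eq:b},
$$
\det(a,b)=\det(a_0,b_0)\,z^{m_p}\bar z^{n_p}+O(|z|^{m_p+n_p+1}),
$$
and $\det(a_0,b_0)\ne0$ because $|\det(a,b)|=|a|\,|b|$. Thus
$$
\Theta(re^{it})=c_p\,e^{2i(m_p-n_p)t}\bigl(1+O(r)\bigr),\qquad |c_p|=1 .
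$$
As $t$ runs from $0$ to $2\pi\epsilon_p$, that is, along the circle or
semicircle $|z|=r$, the argument of $\Theta$ changes by
$4\pi\epsilon_p(m_p-n_p)+O(r)$.

Remove the sets $U_r(p)$, $p\in S$, from $\Sigma$, and apply Stokes'
theorem to the closed form $d\arg\Theta$ on what remains:
$$
\int_{\partial\Sigma\setminus\bigcup_pU_r(p)}d\arg\theta_L
=4\pi\sum_{p\in S}\epsilon_p(m_p-n_p)+O(r).
$$
Since $\theta_L$ is smooth on all of $\partial\Sigma$, the left side
tends to $2\pi\mu_L(u)$ as $r\to0$. The sum on the right is
$Q(u)-P(u)$ by \eqref{eq:PQ}. This proves~(i).

(ii) A map without anticomplex points is not $J$-antiholomorphic and has
$Q(u)=0$, so it suffices to treat the general hypothesis. Were $u$ not
$J$-holomorphic, (i) would give $\mu_L(u)\le2Q(u)$. So $u$ is
$J$-holomorphic. If $v$ is a smooth map relatively homotopic to $u$,
then Stokes' theorem on $[0,1]\times\Sigma$ gives $\omega(v)=\omega(u)$,
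because $d\omega=0$ and $\omega|_L=0$. Finally
$\omega(X,Y)\le|X\wedge Y|$, with equality for $Y=JX$. Hence
\begin{equation}\label{eq:area}
\Area(v)\ge\omega(v)=\omega(u)=\Area(u).\qedhere
\end{equation}
\end{proof}

\subsection{K\"ahler--Einstein and hyperk\"ahler rigidity}
\label{subsec:rigidity}
Let $H$ be the trace of the second fundamental form $B$ of $L$. For
Theorem~\ref{thm:B} only, we quote the formula of
Cieliebak--Goldstein~\cite{CG}; see also \cite[Corollary~4.2]{Pacini}.
If $M$ is K\"ahler with $\Ric=\kappa g$, and
$v:(\Sigma',\partial\Sigma')\to(M,L)$ is a smooth map of a compact
oriented surface, then
\begin{equation}\label{eq:CG}
\pi\mu_L(v)=\kappa\,\omega(v)-\int_{\partial\Sigma'}v^*\bigl(\omega(H,\cdot)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every class in $H_2(M,L;\Z)$ is represented by such a map $v$, so (ii)
is \eqref{eq:CG} with $H=0$. For (i) we follow~\cite{Chen}. After
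changing the sign of $J$ if necessary, $\cos\alpha\ge0$, and so
$Q(u)=0$. If $u$ is $J$-holomorphic, it has least area by
\eqref{eq:area}. If not, Theorem~\ref{thm:A}(i) gives
$$
\kappa\int_\Sigma\cos\alpha\,dA_u=\pi\mu_L(u)=-2\pi P(u)\le0,
$$
which forces $\cos\alpha\equiv0$. The last assertion of (i) holds
because $\cos\alpha$ is continuous and $\Sigma$ is connected.
\end{proof}

The function $w$ in the next proof is a stereographic coordinate of the
self-dual Gauss map, whose holomorphicity is well known~\cite{ES}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Changing the sign of $J$ if necessary, we assume that there are no
anticomplex points, so that $m_p\le n_p$ for all $p$. We may also assume
$b\not\equiv0$. Let $K$ be a member of the hyperk\"ahler sphere that
anticommutes with $J$. Both $a$ and $Kb$ are orthogonal to $b$ and $Jb$.
Hence, off the finite set $S$,
$$
Kb=wa
$$
for a complex function $w$, which is independent of the coordinate
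because $K$ is antilinear. Since $J$ and $K$ are parallel, \eqref{eq:CR}
and its counterpart for $b$ show that $\nabla_x+J\nabla_y$ annihilates
both $a$ and $Kb$. So $w$ is holomorphic. By \eqref{eq:a} and
\eqref{eq:b}, $w=cz^{n_p-m_p}+O(|z|^{n_p-m_p+1})$ near $p\in S$. Thus
$w$ extends to a continuous function on $\Sigma$ that is holomorphic in
the interior.

The form $\Omega(X,Y)=g(KX,Y)+ig(JKX,Y)$ is parallel and of type
$(2,0)$, and $|a|^2\,\overline w=\Omega(b,a)$. For a local orthonormal
frame $e_1,e_2$ of $TL$ and $X\in TL$, the symmetry of
$g(B(\cdot,\cdot),J\cdot)$ gives the familiar identity
(cf.~\cite{HL})
$$
X\bigl(\Omega(e_1,e_2)\bigr)
=i\sum_kg(\nabla_Xe_k,Je_k)\,\Omega(e_1,e_2)
=i\,g(H,JX)\,\Omega(e_1,e_2)=0 .
$$
In view of \eqref{eq:boundary}, $w$ therefore maps each boundary circle
into a real line through $0$. Let $\Lambda$ be the union of these
finitely many lines. If $w$ were nonconstant, the open mapping theorem
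would make $w(\Sigma)\setminus\Lambda$ nonempty and open. This set is
also closed in $\C\setminus\Lambda$, so it would contain an unbounded
sector, contradicting the compactness of $\Sigma$. Hence $w$ is
constant.

Regard $w$ as an element of the quaternion algebra generated by $J$ and
$K$. The equation $Kb=wa$ reads $(w+K)Ju_y=(w-K)u_x$. So $u_y=J_0u_x$
for the constant quaternion $J_0=-J(w+K)^{-1}(w-K)$. Conformality at one
regular point shows that $J_0$ has norm one and real part zero. Thus
$J_0$ lies in the hyperk\"ahler sphere, and $u$ is $J_0$-holomorphic.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Tangencies on the boundary}
This variant of the product examples in~\cite{Chen} illustrates the
weight $\frac12$. Let $M=\mathbb{CP}^1\times\mathbb{CP}^1$, where both
factors have curvature one, and let
$L=\mathbb{RP}^1\times\mathbb{RP}^1$. On the hemisphere
$\Sigma=\{y\ge0\}\cup\{\infty\}$ take $u(z)=(z^k,\bar z)$ with $k\ge2$.
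This map is conformal and harmonic, and it meets $L$ orthogonally. The
component $b$ has no zeros, while $a$ vanishes only at the boundary
points $0$ and $\infty$, to order $k-1$ at each. So $P(u)=0$ and
$Q(u)=k-1$. On the other hand $\omega(u)=2\pi(k-1)$, and \eqref{eq:CG}
gives $\mu_L(u)=2(k-1)$, as Theorem~\ref{thm:A}(i) predicts. Here
$\mu_L(u)=2Q(u)$, although $u$ is not $J$-holomorphic.

\subsection{The tangency hypothesis in the hyperk\"ahler case}
Let $M=\R^4/\Z^4$ with $J\partial_1=\partial_3$ and
$J\partial_2=\partial_4$. Then $L=\{x_3\in\{0,\frac12\},\ x_4=0\}$ is
totally geodesic and Lagrangian. Place the Schwarz P surface in the
three-torus $\{x_4=0\}$ so that $x_3=0$ and $x_3=\frac12$ are mirror
planes. Its part between these planes is a minimal surface with free
boundary on $L$. If it were holomorphic for a constant complex
structure $J_0$, all its tangent planes would equal
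$\R^3\cap J_0\R^3$, and it would be planar. So the hypothesis on
tangencies in Theorem~\ref{thm:C} cannot be omitted.

\end{document}
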